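\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\l{\lambda}
\def\d{\delta}
\def\iu{\mathrm{i}}
\def\Op{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\sA{\mathsf{A}}
\def\sE{\mathsf{E}}
\def\sS{\mathsf{S}}
\def\sU{\mathsf{U}}
\def\mr{\mathfrak{r}}
\def\mt{\mathfrak{t}}
\def\mG{\mathfrak{G}}
\def\lm{\langle\ell\rangle}
\def\one{\mathbf{1}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the number of resonances emerging under distant perturbations in multi-dimensional cylinders}
\author{Claude}
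\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an elliptic operator in an infinite cylinder made of several junctions joined by long periodic parts, and we count its resonances near a real point $\l_0$. Borisov and Golovina proved that there are at most $N$ of them if $\l_0$ lies in spectral gaps of the inner parts, where $N$ is the total multiplicity of $\l_0$ as an eigenvalue of the junctions. They conjectured that in all other cases the number is unbounded. In the gap case we show that the total multiplicity of the resonances is exactly $N$ and find asymptotics with the optimal exponential rate in the remainder. We then drop the gap assumption. The conjecture is true at every threshold of an inner part. Away from thresholds, up to subsequences, either there are exactly $N$ resonances or their number grows at least linearly; for comparable lengths an explicit finite determinant decides which case occurs. The first case can occur inside a band, so the conjecture is false in general. For generic end junctions it is true, and the resonances obey a Weyl law.
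\end{abstract}

\section{Introduction}

An operator with distant perturbations consists of several fixed localized profiles placed far apart on periodic backgrounds. As the distances grow, its isolated eigenvalues approach those of the single profiles. For the resonances, which are the poles of the resolvent continued through the essential spectrum \cite{DZ}, two different pictures are known.

In the first picture an eigenvalue of a profile becomes a resonance by tunnelling, and the number of resonances stays bounded. This was shown for waveguides with mixed boundary conditions in \cite{BEG}, \cite{BG2}, and for a defect in a truncated one-dimensional crystal in \cite{LMW}. In the second picture waves travel between the profiles, and more and more resonances accumulate at a real segment. Truncated periodic media were treated in \cite{Bar}, \cite{Ia}, \cite{Kl}, and two distant perturbations in \cite{BZ}, \cite{BK}. In particular, Klopp \cite{Kl} proved for a discrete model that inside a band the density of the resonances is the density of states; band edges were studied in \cite{Ph}. These works on the second picture are one-dimensional.

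A general multi-dimensional model was introduced by Borisov and Golovina \cite{BG}, and this is the work closest to ours. They assumed that $\l_0$ lies in spectral gaps of all inner periodic parts. Their Theorem~2.2 states that at most $N$ resonances lie near $\l_0$ and approximates them by the eigenvalues of an $N\times N$ matrix with the error
\begin{equation}\label{old}
O\big(\eta^{1-\frac1N}e^{-\frac{\gamma}{N}\lm}\big),\qquad \eta=\|\ell\|^{\varkappa}e^{-\mr\lm},\qquad \mr<\gamma<2\mr .
\end{equation}
Here $\lm$ and $\|\ell\|$ are the least and the greatest distance, $\mr$ is the decay rate in the gaps, and $\varkappa$ is a constant. They conjectured that the number of resonances near $\l_0$ always grows once $\l_0$ is in the spectrum of an inner part. To our knowledge, the conjecture has remained open.

In the present work we replace (\ref{old}) by $O(e^{-2\beta\lm})$ with any $\beta<\mr$, which is the optimal rate, and we show that the total multiplicity is exactly $N$. Our main results concern the case when no assumption is made on the spectra of the inner parts. We prove the conjecture at thresholds and for generic end junctions, disprove it in general, and give a necessary and sufficient condition for it when the distances are comparable.

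Several of our tools are borrowed. The gluing construction is a form of the Schwarz alternating method, combined with the Gohberg--Sigal theory \cite{GS}. The reduction to a matrix in the gap case follows \cite{BG}, and this matrix is an analogue of the interaction matrix of \cite{HS}. The determinant $D_\ell$ below has the form of the secular determinant of a quantum graph \cite{KS}, and the failure of the Weyl law has a counterpart on graphs \cite{DP}. Our notion of transparency is related to the reflectionless modes of \cite{BCP} and to the non-degeneracy conditions of \cite{SS}.

\section{Problem and results}

\subsection{Problem}

Let $\Pi=\mathbb{R}\times\omega$, where $\omega\subset\mathbb{R}^{d-1}$, $d\geqslant2$, is a bounded domain with a $C^2$ boundary, and write $x=(x_1,x')$. We consider self-adjoint operators
\[
-\sum_{i,j=1}^d\partial_iA_{ij}\partial_j+\iu\sum_{j=1}^d(A_j\partial_j+\partial_jA_j)+A_0
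\]
in $L_2(\Pi)$ with the Dirichlet condition. The coefficients are real, $A_{ij},A_j\in W^1_\infty(\Pi)$, $A_0\in L_\infty(\Pi)$, and the matrix $(A_{ij})$ is symmetric and uniformly positive. An operator and its differential expression are denoted by the same letter. All solutions belong to $W^2_{2,loc}$ and vanish on $\partial\Pi$.

We fix $n\geqslant2$ and operators $\Op^{(k)}_{per}$, $k=0,\dots,n$, that are $T_k$-periodic in $x_1$. We also fix \emph{junctions} $\Op^{(k)}$, $k=1,\dots,n$, which coincide with $\Op^{(k-1)}_{per}$ for $x_1<-a$ and with $\Op^{(k)}_{per}$ for $x_1>a$. For $\ell\in\mathbb{N}^{n-1}$ with large components we put
\[
L_k=\ell_kT_k,\qquad X_1=0,\qquad X_{k+1}=X_k+L_k,\qquad \lm=\min_kL_k,\qquad \|\ell\|=\max_kL_k .
\]
The operator $\Op_\ell$ coincides for $X_{k-1}+a<x_1<X_{k+1}-a$ with $\Op^{(k)}$ shifted by $X_k$; here $X_0=-\infty$, $X_{n+1}=+\infty$. This is the model of \cite{BG}, after a fixed translation of each junction. The parts $k=1,\dots,n-1$ are called \emph{inner}. We write $\ell\to\infty$ if $\lm\to\infty$. Along a sequence the lengths are \emph{comparable} if $\|\ell\|/\lm$ is bounded. Shifted operators and functions keep their notation.

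For a $T$-periodic operator $\Op_{per}$, let $\Op_{per}(\tau)$ be $e^{-\iu\tau x_1}\Op_{per}e^{\iu\tau x_1}$ acting on periodic functions. Its eigenvalues $E_p(\tau)$ and its eigenfunctions $\Psi_p(x,\tau)$, orthonormal on a cell, can be chosen real analytic in $\tau\in\mathbb{R}$ \cite[Ch.~VII, Thm.~3.9]{Kato}. A real point $\l_0$ is a \emph{threshold} if $E_p(\tau)=\l_0$ and $E_p'(\tau)=0$ for some $p$ and $\tau$. Otherwise it is \emph{regular}. Points of gaps are regular, while band edges and eigenvalues of $\Op_{per}$ are thresholds. The density of states $\rho$ is the measure defined by
\[
\int f\,d\rho=\frac1{2\pi}\sum_p\int_{-\pi/T}^{\pi/T}f(E_p(\tau))\,d\tau .
\]
Its support is the spectrum. We write $\rho_k$ for the density of states of $\Op^{(k)}_{per}$.

As in \cite{BG}, \emph{we assume throughout that $\l_0$ is regular for $\Op^{(0)}_{per}$ and $\Op^{(n)}_{per}$}. This allows us to continue the resolvent to a full neighbourhood of $\l_0$. By $B_\d$ we denote the disc $|\l-\l_0|<\d$.

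\subsection{Analytic continuation}

Let $\l_0$ be regular for $\Op_{per}$. Denote by $J_\pm$ the finite set of pairs $j=(p,\tau_j)$ with $\tau_j\in(-\pi/T,\pi/T]$, $E_p(\tau_j)=\l_0$ and $\pm E_p'(\tau_j)>0$. Let $\mt_j(\l)$ be the holomorphic solution of $E_p(\mt_j)=\l$ with $\mt_j(\l_0)=\tau_j$. The Bloch waves are
\[
\psi_j(x,\l)=\big(\pm T/E_p'(\mt_j)\big)^{1/2}e^{\iu\mt_jx_1}\Psi_p(x,\mt_j),\qquad j\in J_\pm .
\]
Near $\l_0$ the quantity $\pm\IM\mt_j(\l)$ has the sign and the order of $\IM\l$. The next two lemmas are essentially known \cite{FJ}, \cite{BGM}; short proofs are given in Section~3.

\begin{lemma}\label{lper}
There are $\beta>0$ and a disc $\Xi=B_{\d_0}$ such that, on compactly supported functions, the resolvent of $\Op_{per}$ has a holomorphic continuation $\cG(\l)$ from the upper half-plane to $\Xi$. For both signs,
\begin{equation}\label{G}
\cG(\l)f=\iu\sum_{j\in J_\pm}\big(f,\psi_j(\cdot,\bar\l)\big)\psi_j(\cdot,\l)+\cG_\pm(\l)f,
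\end{equation}
where $e^{\pm\beta x_1}\cG_\pm(\l)e^{\mp\beta x_1}:L_2(\Pi)\to W_2^2(\Pi)$ is bounded and holomorphic in $\Xi$. If $\l_0$ lies in a gap, one can take any positive $\beta$ smaller than
\[
\mr(\Op_{per})=\inf\{|\IM\tau|:\ \Op_{per}(\tau)-\l_0\text{ is not invertible}\},
\]
with $\Xi$ depending on $\beta$.
\end{lemma}

A function is \emph{outgoing} at $\pm\infty$ if near this end it equals $\cG(\l)h$ with a compactly supported $h$, where $\cG$ corresponds to the periodic operator at this end. By (\ref{G}), it is then a combination of the waves $\psi_j$, $j\in J_\pm$, plus an exponentially decaying term. The coefficients of this combination are its \emph{amplitudes}.

\begin{lemma}\label{lcont}
Let $\Op$ coincide near each end with a periodic operator for which Lemma~\ref{lper} holds in $\Xi$. Then the resolvent of $\Op$ has a meromorphic continuation $\cR(\l)$ to $\Xi$ with principal parts of finite rank. If $\l$ is not a pole, $\cR(\l)f$ is the only solution of $(\Op-\l)u=f$ outgoing at both ends. The singular part of $\cR(\l)$ at $\l_0$ is $(\l_0-\l)^{-1}$ times the orthogonal projector onto $\ker(\Op-\l_0)$.
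\end{lemma}

The poles of $\cR$, real ones included, are the \emph{resonances}. We use the usual algebraic multiplicity: $m(\Op,\l_*)$ is the dimension of the space of principal parts at $\l_*$ of the functions $\cR(\l)f(\l)$, where $f$ is holomorphic near $\l_*$ with values in $L_2$ of a fixed large bounded part of $\Pi$. It is not less than the order of the pole. Resonances are always counted with multiplicity, and $\nu_\ell(\d)$ is the number of resonances of $\Op_\ell$ in $B_\d$.

\subsection{Scattering by the junctions}

Suppose that $\l_0$ is regular for all $\Op^{(k)}_{per}$. Let $\phi^{(k)}_p$ be an orthonormal basis of $\ker(\Op^{(k)}-\l_0)$, and put
\[
N=\sum_{k=1}^n\dim\ker(\Op^{(k)}-\l_0).
\]
Let $J$ be the disjoint union of the sets $J^{(k)}_\pm$ of the inner parts. A wave $j\in J_+^{(k)}$ \emph{departs} from the junction $k$ and \emph{arrives} at the junction $k+1$; a wave $j\in J^{(k)}_-$ does the opposite.

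Let $\Op$ be the junction at which $j$ arrives. Take a smooth $\chi(x_1)$ equal to one near the end from which the wave comes, and to zero for $|x_1|\leqslant a$ and on the other side. Then
\begin{equation}\label{Phi}
\Phi_j=\chi\psi_j-\cR(\l)[\Op,\chi]\psi_j
\end{equation}
solves $(\Op-\l)\Phi_j=0$. We let $\sS_{ij}(\l)$ be the amplitude of $\psi_i$ in $\Phi_j-\chi\psi_j$ if the wave $i$ departs from this junction, and zero otherwise. The matrix $\sS$ is independent of $\ell$, and we shall see that it is holomorphic at $\l_0$. With $\sE$ the unit matrix, we define
\[
D_\ell(\l)=\det\big(\sE-\sS(\l)\sU_\ell(\l)\big),\qquad
\sU_\ell=\operatorname{diag}\big(e^{\pm\iu\mt_j(\l)L_k}\big)_{j\in J^{(k)}_\pm}.
\]
If $J$ is empty, $D_\ell=1$.

The next notion needs no assumption on the inner parts. The first junction is \emph{transparent} if for every $\l$ near $\l_0$ with $\IM\l<0$ the equation $(\Op^{(1)}-\l)u=0$ has a non-trivial solution that is outgoing at $-\infty$ and square integrable near $+\infty$. For the last junction the two ends are interchanged. Since it is the arriving waves that decay for $\IM\l<0$, transparency expresses that some combination of them leaves the system without reflection.

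\subsection{Main results}

Let first $\l_0$ lie in gaps of all inner parts, and put $\mr=\min_{1\leqslant k\leqslant n-1}\mr(\Op^{(k)}_{per})$. Let $\sA(\ell)$ be the Hermitian $N\times N$ matrix whose only non-zero entries are
\begin{equation}\label{flux}
\sA_{(k,p),(k+1,q)}=\overline{\sA_{(k+1,q),(k,p)}}=\big([\Op_\ell,\chi_k]\phi_q^{(k+1)},\phi_p^{(k)}\big)_{L_2(\Pi)} .
\end{equation}
Here the eigenfunctions are shifted to their junctions, and $\chi_k(x_1)$ rises smoothly from $0$ to $1$ inside $(X_k+a,X_{k+1}-a)$. The flux (\ref{flux}) does not depend on $\chi_k$, because $([\Op,\chi]u,v)=0$ for a compactly supported $\chi$ and two solutions $u,v$ with the same real $\l$. Let $\Lambda_j(\ell)$ be the eigenvalues of $\sA(\ell)$.

\begin{theorem}\label{tgap}
Let $\l_0$ lie in gaps of all inner parts. There is $\d>0$ such that $\nu_\ell(\d)=N$ for all large $\ell$. These resonances can be numbered so that, for every $\beta<\mr$,
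\[
\l_j(\ell)=\l_0+\Lambda_j(\ell)+O\big(e^{-2\beta\lm}\big),\qquad \Lambda_j(\ell)=O\big(e^{-\beta\lm}\big).
\]
In particular, $\IM\l_j(\ell)=O(e^{-2\beta\lm})$. In general both this bound and the remainder estimate fail for $\beta>\mr$.
\end{theorem}

For a sequence $\ell\to\infty$ we consider two properties.
\begin{itemize}
\item[(F)] There are $\d,c>0$ such that, for large $\ell$, we have $\nu_\ell(\d)=N$ and these resonances obey $|\l-\l_0|\leqslant e^{-c\lm}$.
\item[(G)] $\liminf\nu_\ell(\d)/\lm>0$ for every small $\d>0$.
\end{itemize}

\begin{theorem}\label{talt}
If $\l_0$ is a threshold of an inner part $\Op^{(k)}_{per}$, then for every small $\d>0$ there is $c>0$ such that $\nu_\ell(\d)\geqslant cL_k$ for all large $\ell$. If $\l_0$ is regular for all inner parts, the following holds.
\begin{enumerate}
\item A sequence for which (G) fails has a subsequence along which (F) holds and $D_\ell\to1$ uniformly on some real interval.
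\item A sequence with comparable lengths has property (F) if and only if there are $\varepsilon,c>0$ such that $|D_\ell-1|\leqslant e^{-c\lm}$ on $[\l_0-\varepsilon,\l_0+\varepsilon]$ for large $\ell$.
\item If $D_\ell\equiv1$ for all $\ell$, every sequence with comparable lengths has property (F). Otherwise some such sequence has property (G).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{tweyl}
If neither the first nor the last junction is transparent, there is a disc $\Xi$ centred at $\l_0$ such that for every $f\in C_0^\infty(\Xi)$ the resonances of $\Op_\ell$ satisfy
\begin{equation}\label{weyl}
\sum_jf(\l_j(\ell))=\sum_{k=1}^{n-1}L_k\int_{\mathbb{R}}f\,d\rho_k+O(1),\qquad\ell\to\infty .
\end{equation}
If one of these junctions is transparent, then for every sequence with comparable lengths and every small $\d$, formula (\ref{weyl}) fails for some $f\in C_0^\infty(B_\d)$, even with the remainder $o(\|\ell\|)$.
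\end{theorem}

Let $\mu_1<\mu_2\leqslant\dots$ be the Dirichlet eigenvalues of $-\Delta_{x'}$ in $\omega$.

\begin{theorem}\label{tex}
\begin{enumerate}
\item For all large $s$, the junction $\Op^{(1)}+t\one_{\{a<x_1<a+s\}}$ is non-transparent for every real $t$ outside a discrete set. A non-transparent junction stays so after adding a small bounded real potential supported in a given bounded set.
\item If $\Op^{(1)}=-\Delta+V$, where $V\neq0$ has compact support and does not change sign, then $\Op^{(1)}$ is non-transparent at every $\l_0\notin\{\mu_j\}$. Statements 1 and 2 have mirror versions for the last junction.
\item Let $\l_0\in(\mu_1,\mu_2)$ and
\[
\Op^{(k)}=-\partial_1^2-(1+b_k(x_1))\Delta_{x'}-\mu_1b_k(x_1),\qquad b_k\in C_0^\infty(-a,a),\quad b_k>-1 .
\]
Then $\l_0$ is inside a band of every periodic part, but $D_\ell\equiv1$. If all $b_k\geqslant0$, a fixed neighbourhood of $\l_0$ contains no resonances for any $\ell$. If some $b_k$ is non-positive and non-zero, $\l_0$ can be chosen so that $N\geqslant1$.
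\end{enumerate}
\end{theorem}

We add some comments. The matrix in \cite{BG} is built from the fluxes (\ref{flux}), with the eigenfunctions replaced by their leading Floquet terms. The exponent in (\ref{old}) is $\mr+(\gamma-\mr)/N$, which approaches the size of the leading term as $N$ grows. The remainder in Theorem~\ref{tgap} does not deteriorate with $N$ and does not involve $\|\ell\|$.

Theorem~\ref{tex}(3) disproves the conjecture of \cite{BG}, even with all junctions non-trivial and $N\geqslant1$. On the other hand, (\ref{weyl}) gives $\nu_\ell(\d)\geqslant cL_k$ whenever $\l_0$ is in the spectrum of the $k$th inner part. Hence the conjecture holds for an open dense set of end junctions, and for potential wells or barriers at the ends of a free cylinder. No relation between the lengths is needed here. If $n=2$ and there is one wave in each direction, then $D_\ell=1-r_1r_2e^{\iu(\mt_+-\mt_-)L_1}$ with the reflection coefficients $r_1,r_2$. In this case the number of resonances grows exactly when $r_1r_2\not\equiv0$.

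Two questions are left open. We do not treat thresholds of the outer parts, where the resolvent branches. And if $n\geqslant3$, the lengths are not comparable and $D_\ell$ is close to one, we prove the alternative between (F) and (G) but do not decide it.

\section{Auxiliary statements}

Here we prove Lemmas~\ref{lper} and~\ref{lcont} and collect some estimates. A \emph{slab} is a set $I\times\omega$ with a bounded interval $I$. A \emph{cut-off} is a smooth function of $x_1$ with compactly supported derivative. We write $y=\IM\l$ and $\Xi_\pm=\Xi\cap\{\pm y>0\}$. The constants $C,c>0$ do not depend on $\ell$. We take $\d_0<1/2$ so small that both lemmas hold in a slightly larger disc and that the finitely many fixed operators used below have no resonances in $\overline\Xi\setminus\{\l_0\}$.

\subsection{Continuation of the resolvents}

If $\Op$ and $\Op'$ coincide on the support of a cut-off $\chi$ and $\chi f=f$, their resolvents satisfy
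\begin{equation}\label{geo}
\cR f=\chi\cR'f-\cR[\Op,\chi]\cR'f .
\end{equation}
This identity persists under analytic continuation.

\begin{proof}[Proof of Lemma~\ref{lper}]
For $y>0$ the Floquet transform gives
\[
(\Op_{per}-\l)^{-1}f=\frac T{2\pi}\int_{-\pi/T}^{\pi/T}e^{\iu\tau x_1}(\Op_{per}(\tau)-\l)^{-1}f_\tau\,d\tau,\qquad f_\tau=\sum_{m\in\mathbb{Z}}(e^{-\iu\tau x_1}f)(x_1+mT,x').
\]
The integrand is periodic in $\tau$. If $\beta$ and then $\Xi$ are small, its only singularities in the strip $|\IM\tau|\leqslant\beta$, modulo the period, are the poles $\mt_j(\l)$ of the terms
\[
(E_p(\tau)-\l)^{-1}\big(f,e^{\iu\bar\tau x_1}\Psi_p(\cdot,\bar\tau)\big)e^{\iu\tau x_1}\Psi_p(\cdot,\tau).
\]
In a gap there are no singularities for any $\beta<\mr(\Op_{per})$, once $\Xi$ is small. We move the contour to $\IM\tau=\pm\beta$. The residues give the sum in (\ref{G}). The remaining integral is $\cG_\pm f$, and Parseval's identity gives the weighted bound.
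\end{proof}

\begin{proof}[Proof of Lemma~\ref{lcont}]
Let $\Op$ be periodic for $\pm x_1>b$, with the continued periodic resolvents $\cG^\pm$. Let $\one_\pm$ and $\one_0$ be the characteristic functions of $\{\pm x_1>b+1\}$ and $\{|x_1|<b+1\}$. Take cut-offs $\chi_\pm,\chi_0$ equal to one on these sets and supported in $\{\pm x_1>b\}$ and $\{|x_1|<b+2\}$. Put
\[
\mathcal Q(\l)=\chi_-\cG^-(\l)\one_-+\chi_+\cG^+(\l)\one_++\chi_0(\Op-z)^{-1}\one_0 .
\]
On $L_2$ of any larger slab, $(\Op-\l)\mathcal Q(\l)-I$ is compact and holomorphic in $\Xi\cup\{y>0\}$. It is small at $\l=z$ if $z/\iu>0$ is large. The analytic Fredholm theorem gives the continuation. By (\ref{geo}), enlarging the slab produces no new principal parts.

The following identities hold for $y>0$ and hence after continuation. First, $\chi_\pm\cR f=\cG^\pm(\chi_\pm f+[\Op,\chi_\pm]\cR f)$, so $\cR f$ is outgoing. Second, $\cR(\Op-\l)u=u$ if $u$ has compact support or $u=\chi_\pm\cG^\pm(\l)h$, which gives uniqueness. Finally, by the spectral theorem, $(\l_0-\l)(\Op-\l)^{-1}$ tends strongly to the eigenprojector as $\l=\l_0+\iu y$, $y\to+0$.
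\end{proof}

\subsection{Operator estimates}

By $s_j$ we denote singular numbers and by $\|\cdot\|_1$ the trace norm.

\begin{lemma}\label{lsing}
Let $\l\in\Xi$. The constants below depend only on the bounds for the coefficients, the ellipticity constant and the sizes of the slabs.
\begin{enumerate}
\item Let a slab $\Omega'$ be a neighbourhood of a slab $\Omega$. Let $Z$ be a bounded operator into $L_2(\Omega')$ whose range consists of solutions of $(\Op-\l)u=0$. Then, as an operator into $W_2^1(\Omega)$, it satisfies $s_j\leqslant C\|Z\|j^{-2}$.
\item For any two slabs, $\|\one_{\Omega_1}(\Op-\l)^{-1}\one_{\Omega_2}\|\leqslant C|y|^{-1}e^{-c|y|\operatorname{dist}(\Omega_1,\Omega_2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass from $\Omega'$ to $\Omega$ in $2d$ steps through nested slabs. Each step uses the local elliptic estimate and the embedding $W_2^2\subset W_2^1$, whose singular numbers are $O(j^{-1/d})$. This proves the first statement. The second is the Combes--Thomas estimate: conjugation by $e^{\pm\varepsilon x_1}$ changes $\Op$ by a first order operator with coefficients $O(\varepsilon)$, and the Neumann series converges for $\varepsilon=c|y|$.
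\end{proof}

For trace class operators we have \cite[Chs.~IV, V]{GK}, \cite[App.~B]{DZ}
\begin{gather}
|\det(I-K)|\max\big\{1,\|(I-K)^{-1}\|\big\}\leqslant\prod_j(1+s_j(K)),\label{det1}\\
|\det(I-K)-\det(I-K')|\leqslant\|K-K'\|_1e^{1+\|K\|_1+\|K'\|_1}.\label{det2}
\end{gather}
If $K^0$ has rank at most $r$ and $\|K'\|_1\leqslant1$, then $s_{j+r}(K^0+K')\leqslant s_j(K')$. Applying (\ref{det1}) and the Schwarz lemma to $z\mapsto\det(I-K^0-zK')$, we get
\begin{equation}\label{det3}
|\det(I-K^0-K')-\det(I-K^0)|\leqslant C_r(1+\|K^0\|)^r\|K'\|_1 .
\end{equation}

\subsection{Sequences of holomorphic functions}

We use the following compactness theorem \cite[Thm.~4.1.9]{Ho}. Let $v_s$ be subharmonic in a domain and locally uniformly bounded above. Then either $v_s\to-\infty$ locally uniformly, or a subsequence converges in $L_{1,loc}$ to a subharmonic function $v$. In the latter case $\limsup\sup_Kv_s\leqslant\sup_Kv$ along the subsequence for every compact $K$. Recall also that, for a meromorphic $F$, the measure $\frac1{2\pi}\Delta\log|F|$ counts the zeroes minus the poles.

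Let $P$ be a monic polynomial with zeroes $z_i\in\Xi$. Then $|P|\leqslant1$ in $\Xi$. Averaging $\sum_i\log\big|r-|z_i-\l_0|\big|$ over $r$, we find in any given interval a radius $r$ such that
\begin{equation}\label{min}
|P(\l)|\geqslant e^{-C\deg P}\quad\text{for }|\l-\l_0|=r,
\end{equation}
where $C$ depends only on the interval.

\begin{lemma}\label{lhol}
Let $F,G$ be holomorphic in $B_\d\subset\Xi$ and depend on $\ell$, and let $M=M(\ell)\to\infty$. Assume that $|F|\leqslant e^{CM}$ and $|G|\leqslant e^{o(M)}$ in $B_\d$, and that $|G(z)|\geqslant e^{-o(M)}$ at a fixed point $z\in B_\d$. Assume also that $F-G$ is exponentially small in $M$ on each compact subset of $B_\d\cap\Xi_+$.

If $F$ has $o(M)$ zeroes in $B_\d$, then for large $\ell$ we have $|F-G|\leqslant e^{-cM}$ in $B_{\d/2}$, and $G$ has no more zeroes in $B_{\d/4}$ than $F$ has in $B_{\d/2}$.
\end{lemma}

\begin{proof}
Every limit of $M^{-1}\log|G|$ is subharmonic, non-positive and zero at $z$, so it vanishes. Hence $M^{-1}\log|F|\to0$ in measure in the upper half-disc. Every limit of $M^{-1}\log|F|$ is harmonic in $B_\d$, because $F$ has $o(M)$ zeroes, and so it vanishes as well. Thus $|F-G|\leqslant e^{o(M)}$ on compact subsets of $B_\d$.

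Every limit of $M^{-1}\log|F-G|$ is therefore non-positive, and it is negative in the upper half-disc. By the maximum principle it is negative everywhere. This gives the first statement.

The function $G$ has $o(M)$ zeroes in $B_{3\d/4}$; let $P$ be the monic polynomial with these zeroes. The harmonic functions $M^{-1}\log|G/P|$ tend to zero in $L_1(B_{3\d/4})$ and hence uniformly in $B_{\d/2}$. By (\ref{min}), $|G|\geqslant e^{-o(M)}$ on a circle of radius between $\d/4$ and $\d/2$. Rouch\'e's theorem completes the proof.
\end{proof}

\section{Resonances as zeroes of a determinant}\label{sglue}

In this section we compare the resonances of an operator with those of the pieces from which it is glued. The result will be applied in two different ways.

Let $\Op,\cB_1,\dots,\cB_m$ satisfy the assumptions of Lemma~\ref{lcont}. Let $O_1,\dots,O_{m-1}$ be bounded intervals with disjoint closures, numbered from left to right. Assume that $\cB_k$ coincides with $\Op$ on $O_{k-1}$, on $O_k$ and between them; for $k=1$ and $k=m$ this region extends to infinity. Let $\cC_k$ be the operator equal to $\cB_{k+1}$ to the left of $O_k$, to $\Op$ on $O_k$, and to $\cB_k$ to the right of $O_k$. We assume that the $\cC_k$ have no resonances in $\Xi$.

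In $O_k$ we choose three disjoint closed intervals. On the left one a cut-off $\xi_k$ rises from $0$ to $1$. On the middle one $\chi_k$ rises from $0$ to $1$. On the right one $\zeta_k$ falls from $1$ to $0$. We put $\xi_0=\chi_0=\zeta_m=1$ and $\chi_m=0$.

For $u=(u_1,\dots,u_m)$ we define $\cB=\bigoplus_k\cB_k$ and
\[
(\cW u)_k=[\Op,\xi_{k-1}]u_{k-1}+[\Op,\zeta_k]u_{k+1}.
\]
The range of $\cW$ lies in the space $\mG$ of those $g$ for which $g_k$ is supported in the slabs where $\xi_{k-1}$ and $\zeta_k$ vary. Let $\cR(\l)$ be the continued resolvent of $\cB$, and put
\[
K(\l)=\cW\cR(\l)\big|_{\mG},\qquad\Theta(\l)=\det(I-K(\l)).
\]
The $k$th component of $\cR g$ enters $\cW$ only on the slabs of $\zeta_{k-1}$ and $\xi_k$, where it solves the homogeneous equation. Hence $K$ is of trace class by Lemma~\ref{lsing}.

\begin{lemma}\label{lglue}
The function $\Theta$ is meromorphic in $\Xi$, and its order at each point $\l_*$ equals $m(\Op,\l_*)-\sum_km(\cB_k,\l_*)$.
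\end{lemma}

\begin{proof}
Define $\cU u=(v,w_1,\dots,w_{m-1})$ by
\[
v=\sum_k(\chi_{k-1}-\chi_k)u_k,\qquad w_k=\xi_ku_k-\zeta_ku_{k+1}.
\]
Outside the intervals $O_k$ this matrix is a signed permutation. On $O_k$ its only non-trivial block maps $(u_k,u_{k+1})$ to $(v,w_k)$ and has the determinant $-(1-\chi_k)\zeta_k-\chi_k\xi_k=-1$. So $\cU$ and $\cU^{-1}$ are smooth and bounded.

Let $f=(\cB-\cW)u$. By the positions of the cut-offs,
\[
\xi_kf_k-\zeta_kf_{k+1}=\cC_kw_k,\qquad \sum_k(\chi_{k-1}-\chi_k)f_k=\Op v+\sum_k[\Op,\chi_k]w_k .
\]
In other words,
\begin{equation}\label{tri}
\cU(\cB-\cW)\cU^{-1}=\begin{pmatrix}\Op&\mathcal N\\0&\cC\end{pmatrix},\qquad \cC=\bigoplus_k\cC_k,\qquad\mathcal Nw=\sum_k[\Op,\chi_k]w_k .
\end{equation}
Thus $\cB-\cW-\l$ is invertible for $y>0$, and its inverse $\tilde\cR$ continues meromorphically to $\Xi$. The continued resolvent of $\cC$ is holomorphic, so $\tilde\cR$ has the same multiplicities as the continued resolvent $\cR_\Op$ of $\Op$. On $L_2$ of a large slab put $\cT=I-\cW\cR$. The resolvent identities give
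\begin{equation}\label{res}
\cT^{-1}=I+\cW\tilde\cR,\qquad\tilde\cR\cT=\cR,\qquad\tilde\cR=\cR+\cR(I-K)^{-1}\cW\cR .
\end{equation}

Let $\cO$ be the space of holomorphic germs at $\l_*$ with values in this $L_2$ space. Let $\cO_0$ and $\tilde\cO_0$ consist of those $f\in\cO$ for which $\cR f$ and $\tilde\cR f$, respectively, are holomorphic. Their codimensions are $\sum_km(\cB_k,\l_*)$ and $m(\Op,\l_*)$. By (\ref{res}), $\cT\cO_0=\tilde\cO_0$. The space $\cO_1=\cO\cap\cT^{-1}\cO$ contains $\cO_0$, and $\cT$ is injective on germs. Therefore
\begin{equation}\label{ind}
m(\Op,\l_*)-\sum_km(\cB_k,\l_*)=\dim\cO/\cT\cO_1-\dim\cO/\cO_1 .
\end{equation}

By the Gohberg--Sigal theorem \cite{GS}, \cite[App.~C.4]{DZ}, up to holomorphic invertible factors on both sides, $\cT$ is diagonal with finitely many entries $(\l-\l_*)^{\kappa_i}$ and the identity elsewhere. Moreover, $\sum_i\kappa_i$ is the trace of the residue of $\cT^{-1}\cT'$. The right hand side of (\ref{ind}) equals $\sum_i\kappa_i$. Since the range of $I-\cT$ lies in $\mG$, the trace can be computed on $\mG$, where it equals the order of $\Theta$.
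\end{proof}

We note for later use that $\cU^{-1}(f,0)=(\xi_{k-1}\zeta_kf)_k$. By (\ref{tri}),
\begin{equation}\label{RH}
\cR_\Op f=\sum_k(\chi_{k-1}-\chi_k)\big(\tilde\cR\,\cU^{-1}(f,0)\big)_k .
\end{equation}

\section{Comparison with a closed cylinder}

In this section we close the ends of the cylinder by high barriers and compare the resonances with the eigenvalues of the resulting operator. This gives a priori bounds, Theorem~\ref{tweyl}, and the threshold case of Theorem~\ref{talt} for a long inner part.

\subsection{A priori estimates}

A \emph{chain} is an operator built like $\Op_\ell$ from one or several consecutive junctions, such that $\l_0$ is regular for its two outer periodic parts $\Op^\pm_{per}$. Let $\Op$ be a chain. It coincides with $\Op^-_{per}$ for $x_1<a_-$ and with $\Op_{per}^+$ for $x_1>a_+$, where $a_\pm$ are at the distance $a$ from the extreme junctions. Put $L=1+a_+-a_-$.

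We apply Section~\ref{sglue} with $O_1=(a_--h,a_-)$, $O_2=(a_+,a_++h)$ and
\[
\cB_1=\Op^-_{per}+V_*\one_{\{x_1>a_-\}},\quad
\cB_2=\Op+V_*\one_{\{x_1\notin(a_--h,a_++h)\}},\quad
\cB_3=\Op^+_{per}+V_*\one_{\{x_1<a_+\}}.
\]
The operator $\cC_k$ is a periodic operator plus the constant $V_*$ outside $O_k$. We have
\[
\|u\|^2\leqslant3\|u\|^2_{L_2(\{x_1\notin O_k\})}+2h^2\|\partial_1u\|^2,
\]
so we can fix a small $h$ and a large $V_*$ such that $\cC_k\geqslant\l_0+1$. We also take $V_*$ so large that adding it raises any of our quadratic forms, on any part of $\Pi$, above $\l_0+1$. By Neumann bracketing into unit slabs, the spectrum of $\cB_2$ in $\Xi$ consists of at most $CL$ eigenvalues. The operators $\cB_1,\cB_3$ are shifts of fixed ones, so their only possible pole in $\Xi$ is the simple pole $\l_0$.

Denote the determinant of this gluing by $\Gamma$. Lemma~\ref{lsing} gives $s_j(K)\leqslant C|y|^{-1}j^{-2}$, and hence
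\begin{equation}\label{up}
\log|\Gamma(\l)|\leqslant\sum_j\log(1+s_j(K))\leqslant C|y|^{-1/2}.
\end{equation}
On compact subsets of $\Xi_+$ the operator $(I-K)^{-1}$ is uniformly bounded by (\ref{tri}) and (\ref{res}). Since $1/\Gamma=\det(I+K(I-K)^{-1})$, we obtain
\begin{equation}\label{low}
\big|\log|\Gamma|\big|\leqslant C\quad\text{on compact subsets of }\Xi_+ .
\end{equation}

Let $\Omega$ be the union of the two slabs over $(a_--3,a_-)$ and $(a_+,a_++3)$.

\begin{lemma}\label{lbox}
The functions $L^{-1}\log|\Gamma|$ form a precompact set in $L_{1,loc}(\Xi)$. Let $P_\Op$ be the monic polynomial whose zeroes are the resonances of $\Op$ in $B_{\d_0/2}$. Then $\deg P_\Op\leqslant CL$ and
\[
|P_\Op(\l)|\,\|\one_\Omega\cR_\Op(\l)\one_\Omega\|\leqslant e^{CL}\quad\text{in }B_{\d_0/3}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the monic polynomial whose zeroes are the resonances of $\cB_1,\cB_2,\cB_3$ in $\Xi$. They are real, and $\deg Q\leqslant CL$. By Lemma~\ref{lglue}, $Q\Gamma$ is holomorphic and its zeroes are the resonances of $\Op$.

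The bound in (\ref{up}) is integrable. By the mean value inequality, $\log|Q\Gamma|$ is bounded above on compact sets. By (\ref{low}) it is at least $-CL$ at $\l_0+\iu\d_0/2$. So the functions $L^{-1}\log|Q\Gamma|$ form a precompact set, and so do $L^{-1}\log|Q|$. This gives the first statement and the bound for the degree.

By (\ref{RH}), (\ref{res}), (\ref{det1}) and (\ref{up}),
\[
\log\|P_\Op\one_\Omega\cR_\Op\one_\Omega\|\leqslant C|y|^{-1/2}+\big|\log|\Gamma|\big| .
\]
The left hand side is subharmonic in $B_{\d_0/2}$, and the integral of the right hand side over this disc is at most $CL$. The mean value inequality completes the proof.
\end{proof}

\subsection{Weyl law}

From now on in this section $\Op=\Op_\ell$, and we write $\Gamma_\ell$ for $\Gamma$.

\begin{lemma}\label{ltr}
For each $f\in C_0^\infty(\Xi)$,
\begin{equation}\label{PL}
\sum_jf(\l_j(\ell))-\sum_kL_k\int_{\mathbb R} f\,d\rho_k=\frac1{2\pi}\int_\Xi\log|\Gamma_\ell|\,\Delta f+O(1).
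\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lglue}, it suffices to show that $\tr f(\cB_2)=\sum_kL_k\int f\,d\rho_k+O(1)$.

Let an operator $\cB'$ coincide with $\cB_2$ in the $s$-neighbourhood of a slab $\Omega_1$ of bounded length, $s\geqslant3$. We use (\ref{geo}) with a cut-off that varies at distances between $s-2$ and $s-1$ from $\Omega_1$. Lemma~\ref{lsing} gives
\[
\big\|\one_{\Omega_1}\big((\cB_2-\l)^{-1}-(\cB'-\l)^{-1}\big)\one_{\Omega_1}\big\|_1\leqslant C|y|^{-2}e^{-c|y|s}.
\]
The Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS} reads $f(\cB')=\pi^{-1}\int\bar\partial\tilde f(\l)(\cB'-\l)^{-1}$. Here $\tilde f\in C_0^\infty(\Xi)$ extends $f|_{\mathbb{R}}$ and $|\bar\partial\tilde f|\leqslant C|y|^3$. Hence
\[
\big\|\one_{\Omega_1}(f(\cB_2)-f(\cB'))\one_{\Omega_1}\big\|_1\leqslant Cs^{-2}.
\]

We split $\Pi$ into $n$ large fixed slabs around the junctions, period cells between them, and unit slabs in the two ends.
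\begin{itemize}
\item Around a junction, $\cB'$ is a shift of $\cB_2$ taken for one fixed $\ell$. Then $f(\cB')$ has finite rank, and the local trace is $O(1)$.
\item For a cell of the $k$th part, $\cB'=\Op^{(k)}_{per}$. The local trace of $f(\cB')$ is $T_k\int f\,d\rho_k$, and there are $\ell_k-O(1)$ such cells.
\item In the ends, $\cB'=\Op^\pm_{per}+V_*$ and $f(\cB')=0$.
\end{itemize}
For each integer $s$ only $O(1)$ slabs have $s$ as the integer part of their distance to the nearest junction. So the errors sum to $O(1)$.
\end{proof}

We now find the limit of $\Gamma_\ell$. We glue $\Op^{(1)}$ over $O_1$ from $\cB_1$ and $\cB^{(1)}=\Op^{(1)}+V_*\one_{\{x_1<-a-h\}}$. For $\cB_1$ we use the continued resolvent, but for $\cB^{(1)}$ we use the true resolvent in both half-discs. This defines a determinant $\Gamma^{(1)}$, holomorphic in $\Xi_+\cup\Xi_-$. The function $\Gamma^{(n)}$ is defined in the same way at the other end.

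By (\ref{geo}) and Lemma~\ref{lsing}, the blocks of $K$ that link the two ends are exponentially small in the trace norm. The other blocks are exponentially close to those for $\Op^{(1)}$ and $\Op^{(n)}$. So (\ref{det2}) gives, on compact subsets of $\Xi_+\cup\Xi_-$,
\begin{equation}\label{lim}
\big|\Gamma_\ell-\Gamma^{(1)}\Gamma^{(n)}\big|\leqslant Ce^{-c\lm}.
\end{equation}

Let $\l\in\Xi_-$. The maps $u=\cR g$ and $g=\cW u$ identify $\ker(I-K)$ for $\Op^{(1)}$ with the solutions of $(\cB-\cW-\l)u=0$ such that $u_2\in L_2(\Pi)$, while $u_1$ is outgoing at $-\infty$ and square integrable near $+\infty$. We have $\cU u=(u_1,-u_2)$ far to the left and $\cU u=(u_2,u_1)$ far to the right. By (\ref{tri}), $w_1$ is an $L_2$ solution for $\cC_1$, so $w_1=0$. Then $v$ is a solution as in the definition of transparency, and the correspondence is one-to-one. Thus \emph{the first junction is transparent if and only if $\Gamma^{(1)}\equiv0$ in $\Xi_-$}, and likewise for the last one.

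\begin{proof}[Proof of Theorem~\ref{tweyl}]
Let both junctions be non-transparent. By (\ref{low}) and (\ref{lim}) there are points $z_\pm\in\Xi_\pm$ at which $u=\log|\Gamma_\ell|$ is bounded below for large $\ell$. The function $u$ is subharmonic in $\Xi_\pm$ and obeys (\ref{up}). So it is bounded in $L_1$ on compact subsets of $\Xi_\pm$.

Let $I\subset\Xi$ be a compact real interval. Take a smooth domain $G\subset\Xi_+$ with $\overline G\subset\Xi$, $I\subset\partial G$ and $z_+\in G$. For small $t>0$, the Poisson kernel of $G+\iu t$ with the pole $z_+$ is bounded below uniformly in $t$, and $u\leqslant Ct^{-1/2}$ on $\overline G+\iu t$. Hence
\[
u(z_+)\leqslant Ct^{-1/2}-c\int_I\max\{-u(s+\iu t),0\}\,ds .
\]
It follows that $\int_I|u(s+\iu t)|\,ds\leqslant Ct^{-1/2}$. The same holds in $\Xi_-$. Thus $u$ is bounded in $L_{1,loc}(\Xi)$, and (\ref{PL}) gives (\ref{weyl}).

Now let one junction be transparent and the lengths comparable. By Lemma~\ref{lbox}, a subsequence of $\|\ell\|^{-1}\log|\Gamma_\ell|$ converges to some $v$. By (\ref{low}) and (\ref{lim}), $v=0$ in $\Xi_+$ and $v<0$ in $\Xi_-$. If (\ref{weyl}) held in $B_\d$ with the remainder $o(\|\ell\|)$, then $v$ would be harmonic in $B_\d$ by (\ref{PL}). This is impossible.
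\end{proof}

\subsection{Thresholds}

\begin{lemma}\label{lthr}
Let $\l_0$ be a threshold of an inner part $\Op^{(k)}_{per}$, and let $L_k\geqslant c\|\ell\|$ along a sequence $\ell\to\infty$. Then $\nu_\ell(\d)$ is not $o(\|\ell\|)$ for any $\d\in(0,\d_0)$.
\end{lemma}

\begin{proof}
Assume the contrary. Along a subsequence, $\|\ell\|^{-1}\log|\Gamma_\ell|\to v$ and $\|\ell\|^{-1}\sum_iL_i\rho_i\to\rho\geqslant c\rho_k$. By (\ref{PL}), $\Delta v=-2\pi\rho$ in $B_\d$. Put
\[
u(\l)=\int_{|E-\l_0|<\d}\log|\l-E|\,d\rho(E).
\]
The function $g=u+v$ is harmonic in $B_\d$. Since $v=0$ for $y>0$ and $u$ is even in $y$, we have $u(\l)=g(\RE\l+\iu|y|)$ almost everywhere. Hence $\rho$ has the continuous density $\pi^{-1}\partial_yg$ near $\l_0$.

At a threshold, however, $|E_p(\tau)-\l_0|\leqslant C|\tau-\tau_0|^2$ for some $p$ and $\tau_0$. Therefore $\rho([\l_0-\varepsilon,\l_0+\varepsilon])\geqslant c\sqrt\varepsilon$, a contradiction.
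\end{proof}

\section{Cutting along the periodic parts}

In this section we prove Theorems~\ref{tgap} and~\ref{talt}. Let $\cK$ be a non-empty set of inner parts for which $\l_0$ is regular. Making these parts infinite, we split $\Op_\ell$ into chains, which we call \emph{blocks}. We apply Section~\ref{sglue} with the blocks as pieces and the intervals $(X_k+a,X_{k+1}-a)$, $k\in\cK$, as overlaps. The corresponding operators $\cC$ are the $\Op^{(k)}_{per}$. The cut-offs, now indexed by $k\in\cK$, are shifts of fixed functions: $\xi_k$ varies on $[X_k+a+1,X_k+a+2]$, and $\zeta_k$ varies on $[X_{k+1}-a-2,X_{k+1}-a-1]$.

\subsection{Structure of the operator $K$}

Let $\pi_k$ be the projector in $\mG$ onto the two slabs in the $k$th part. Let $\Upsilon(\l)$ be one plus the largest of the norms $\|\one_\Omega\cR(\l)\one_\Omega\|$ of the blocks, with $\Omega$ as in Lemma~\ref{lbox}.

A function $g$ supported in the slab of $\xi_k$ is a source for the block $\cB$ to the right of this part. By (\ref{geo}),
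\begin{equation}\label{far}
\cR_\cB g=\zeta_kv-\cR_\cB[\Op_\ell,\zeta_k]v,\qquad v=\cG^{(k)}(\l)g .
\end{equation}
Thus $Kg$ is determined by the restriction of $v$ to a neighbourhood of the slab of $\zeta_k$. By Lemma~\ref{lsing}, the map from solutions in this neighbourhood to $Kg$ has trace norm at most $C\Upsilon$.

We insert (\ref{G}) with the upper sign. In this neighbourhood $\cG_+g$ is $O(e^{-\beta L_k}\|g\|)$, while $\psi_j(x_1-X_k,x')=e^{\iu\mt_jL_k}\psi_j(x_1-X_{k+1},x')$. Sources in the slab of $\zeta_k$ are treated in the same way, with the lower sign. We obtain
\begin{equation}\label{str}
K\pi_k=K_k^0+K_k',\qquad\|K_k^0\|_1\leqslant C\Upsilon\max_{j\in J_\pm^{(k)}}\big|e^{\pm\iu\mt_jL_k}\big|,\qquad\|K'_k\|_1\leqslant C\Upsilon e^{-\beta L_k}.
\end{equation}
The rank of $K^0_k$ does not exceed the number of waves in the $k$th part. The exponentials are at most $e^{C|y|L_k}$ in $\Xi$ and at most $e^{-cyL_k}$ for $y\geqslant0$.

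Suppose now that $\cK$ contains all inner parts. Then the blocks are the junctions, and $\Upsilon\leqslant C|\l-\l_0|^{-1}$. By Lemma~\ref{lglue}, the resonances of $\Op_\ell$ are the zeroes of the holomorphic function $(\l-\l_0)^N\Theta$.

The functions (\ref{Phi}) are holomorphic at $\l_0$. Indeed, their residues are given by the fluxes $([\Op,\chi]\psi_j,\phi_p)$ at $\l=\l_0$. These fluxes do not change when the transition zone of $\chi$ is moved to infinity, and there they tend to zero because $\phi_p\in L_2(\Pi)$.

By (\ref{far}) and (\ref{Phi}), $\sum_kK_k^0=\mathcal V\sU_\ell\mathcal A$. Here $(\mathcal Ag)_j=\iu(g,\psi_j(\cdot,\bar\l))$ is computed on the slab next to the junction from which $j$ departs, in the coordinates of this junction. The operator $\mathcal V$ maps the $j$th basis vector to $\cW\Phi_j$.

We claim that $\mathcal A\mathcal V=\sS$. Let $\xi$ be the cut-off to the right of a junction, and let $z$ be a solution there. By (\ref{G}), the numbers $\iu([\Op,\xi]z,\psi_i(\cdot,\bar\l))$, $i\in J_+$, are the amplitudes of $\cG[\Op,\xi]z$ at $+\infty$. If $z$ is outgoing, this function equals $\xi z$ by uniqueness. If $z$ is an arriving wave $\psi_j$, it equals $(\xi-1)\psi_j$ for $y>0$ and hence for all $\l$, so the amplitudes vanish. The left side of the junction is similar, and the claim follows.

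Hence $\det(I-\sum_kK^0_k)=D_\ell$. By (\ref{det3}), on compact subsets of $\Xi\setminus\{\l_0\}$,
\begin{equation}\label{TD}
|\Theta-D_\ell|\leqslant C(1+\|\sU_\ell\|)^{|J|}e^{-\beta\lm}.
\end{equation}

\subsection{The gap case}

\begin{proof}[Proof of Theorem~\ref{tgap}]
We cut along all inner parts. Now $J=\emptyset$, and (\ref{str}) holds with any $\beta<\mr$ in a disc $\Xi$ depending on $\beta$. By Lemma~\ref{lcont},
\[
K(\l)=\frac{\cY\cZ}{\l_0-\l}+K_1(\l),\qquad(\cZ g)_{(k,p)}=(g_k,\phi_p^{(k)}),
\]
with a holomorphic $K_1$. Here $\cY$ maps the basis vector $(k,p)$ to $\cW\phi_p^{(k)}$, where $\phi^{(k)}_p$ is placed in the $k$th component.

Clearly $\|\cY\|\leqslant C$. Since $\xi_k\phi^{(k)}_p=\cG^{(k)}(\l_0)[\Op_\ell,\xi_k]\phi^{(k)}_p$, and similarly on the left, the eigenfunctions decay along the inner parts at the rate $\beta$. Thus $\|\cZ\|\leqslant Ce^{-\beta\lm}$. By (\ref{str}) on $\partial\Xi$ and the maximum principle, $\|K_1\|_1\leqslant Ce^{-\beta\lm}$ in $\Xi$. Therefore
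\[
(\l-\l_0)^N\Theta=\det(I-K_1)\det\big((\l-\l_0)\sE+\cZ(I-K_1)^{-1}\cY\big),
\]
and the first factor has no zeroes.

The only non-zero entries of $-\cZ\cY$ are
\[
-\big([\Op_\ell,\zeta_k]\phi_q^{(k+1)},\phi_p^{(k)}\big)\quad\text{and}\quad-\big([\Op_\ell,\xi_k]\phi_p^{(k)},\phi_q^{(k+1)}\big).
\]
Both $1-\zeta_k$ and $\xi_k$ are admissible cut-offs in (\ref{flux}), and the commutators are skew-symmetric. So $-\cZ\cY=\sA(\ell)$, and in particular $\|\sA(\ell)\|\leqslant Ce^{-\beta\lm}$. The resonances are thus the zeroes of
\[
\det\big((\l-\l_0)\sE-\sA(\ell)+\sA_1(\l)\big),\qquad\|\sA_1\|\leqslant\varepsilon:=Ce^{-2\beta\lm}.
\]

We replace $\sA_1$ by $t\sA_1$, $0\leqslant t\leqslant1$. Since $\sA$ is Hermitian, all zeroes stay within the distance $\varepsilon$ of the points $\l_0+\Lambda_j$. Consider the discs of radius $2\varepsilon$ centred at these points. By the argument principle, each connected component of their union contains as many zeroes as centres. Its diameter is at most $4N\varepsilon$. The numbering that minimizes $\max_j|\l_j-\l_0-\Lambda_j|$ serves for all $\beta$. Sharpness is shown in Section~\ref{sexam}.
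\end{proof}

\subsection{The alternative}

Put $M_0=1+\sum_{k\notin\cK}L_k$ and $M=\min_{k\in\cK}L_k$. Let $P$ be the product of the polynomials of Lemma~\ref{lbox} over all blocks.

\begin{lemma}\label{lcut}
Let $\d\leqslant\d_0/4$ and $\d'=4^{-n}\d$. Assume that $M_0=o(M)$ and $\nu_\ell(\d)=o(M)$ along a sequence $\ell\to\infty$. Then, along a subsequence, the blocks together have at most $\nu_\ell(\d)$ resonances in $B_{\d'}$, and
\begin{equation}\label{cut}
|P\Theta-P|\leqslant e^{-cM}\quad\text{in }B_{\d'}.
\end{equation}
If the lengths $L_k$, $k\in\cK$, are comparable, this holds for all large $\ell$ of the sequence.
\end{lemma}

\begin{proof}
After passing to a subsequence, $\cK$ splits into classes $\cK_1,\dots,\cK_r$. The lengths in $\cK_s$ are comparable to a number $M_s$, where $M_1=M$ and $M_{s-1}=o(M_s)$. Put $F_0=P$ and
\[
F_s=P\det\Big(I-K\sum_{k\in\cK_1\cup\dots\cup\cK_s}\pi_k\Big).
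\]
This determinant does not change if we compress $K$ to the range of the projector. The compression is the direct sum of the operators $K$ for the chains obtained by cutting only along $\cK_{s+1},\dots,\cK_r$. By Lemma~\ref{lglue}, $F_s$ is holomorphic in $B_{\d_0/2}$, and the zeroes of $F_r=P\Theta$ are the resonances of $\Op_\ell$.

By Lemma~\ref{lbox} and (\ref{min}), $\Upsilon\leqslant e^{CM_0}$ on a circle of radius between $\d_0/4$ and $\d_0/3$. On this circle the operators $K_k'$ in (\ref{str}) are small, because $M_0=o(M)$. So (\ref{det3}) and the maximum principle give $|F_s|\leqslant e^{CM_s}$ in $B_{\d_0/4}$.

On compact subsets of $\Xi_+$ we have $\Upsilon\leqslant C$ and $\|K\pi_k\|_1\leqslant Ce^{-cL_k}$. By (\ref{det2}), on such sets $|F_s-F_{s-1}|\leqslant Ce^{-cM_s}$ and $F_s/P\to1$. Moreover, $|P|\geqslant e^{-CM_0}$ there, since $P$ has no zeroes in $\Xi_+$.

We now apply Lemma~\ref{lhol} to $F=F_s$, $G=F_{s-1}$ and the number $M_s$, successively for $s=r,\dots,1$. We start in $B_\d$ and divide the radius by four at each step. At each step $F_{s-1}$ has at most $\nu_\ell(\d)=o(M)$ zeroes in the new disc, and $|F_s-F_{s-1}|\leqslant e^{-cM_s}$ there. Summing these estimates gives (\ref{cut}), and the last step bounds the number of zeroes of $F_0=P$.
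\end{proof}

\begin{proof}[Proof of Theorem~\ref{talt}]
\emph{Thresholds.} Assume that $\nu_\ell(\d)=o(L_k)$ along a sequence, where $\l_0$ is a threshold of the $k$th part. Passing to a subsequence and changing $k$, we may assume that this part is the longest of those with a threshold at $\l_0$. We may also assume that each ratio $L_i/L_k$ is bounded or tends to infinity. Let $\cK$ consist of the indices with $L_i/L_k\to\infty$; for these parts $\l_0$ is regular.

If $\cK$ is empty, we contradict Lemma~\ref{lthr}. Otherwise, by Lemma~\ref{lcut}, the block containing the $k$th part has $o(L_k)$ resonances in $B_{\d'}$. All its lengths are $O(L_k)$, so this contradicts Lemma~\ref{lthr} applied to the block.

\emph{Statement 1.} If (G) fails, then $\nu_\ell(\d)=o(\lm)$ along a subsequence for some small $\d$. We apply Lemma~\ref{lcut} with all inner parts cut, so that $P=(\l-\l_0)^N$. By (\ref{cut}) and Rouch\'e's theorem, $P\Theta$ has exactly $N$ zeroes in $B_r$ whenever $e^{-c\lm/(N+1)}\leqslant r<\d'$. This is (F). On the real axis $\|\sU_\ell\|\leqslant1$, so (\ref{cut}) and (\ref{TD}) give $D_\ell\to1$ on $[\l_0+\d'/3,\l_0+\d'/2]$.

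\emph{Statement 2.} For comparable lengths, $\|\sU_\ell\|\leqslant e^{Cr\lm}$ in $\overline{B_r}$. By (\ref{TD}), $\Theta-D_\ell$ is exponentially small on $\partial B_r$ for each sufficiently small fixed $r$.

If (F) holds, then by Lemma~\ref{lcut} the function $\Theta-1$ is exponentially small on such a circle. Hence so is $D_\ell-1$, and by the maximum principle it is exponentially small in $B_r$.

Conversely, let $|D_\ell-1|\leqslant e^{-c\lm}$ on a real segment centred at $\l_0$. We also have $|D_\ell-1|\leqslant e^{C\lm}$ in $\Xi$. The harmonic measure of the segment tends to one at $\l_0$. So the two constants theorem gives $|D_\ell-1|\leqslant e^{-c\lm/2}$ in $\overline{B_r}$ for a small $r$. Then $(\l-\l_0)^N(\Theta-1)$ is exponentially small on $\partial B_r$, and hence in $B_r$. As above, this gives (F).

\emph{Statement 3.} The first part follows from Statement~2. Let $D_{\ell^0}\not\equiv1$. Choose real points $z_s\to\l_0$ with $D_{\ell^0}(z_s)\neq1$. The matrices $\sU_\ell(z_s)$ are diagonal and unitary. By Dirichlet's approximation theorem, there is a sequence of integers $m\to\infty$ such that, for $\ell=\ell^0+(m,\dots,m)$, we have $\sU_\ell(z_s)\to\sU_{\ell^0}(z_s)$ for every $s$. By Statement~2, no subsequence has property (F). By Statement~1, (G) holds.
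\end{proof}

\section{Examples}\label{sexam}

It remains to prove Theorem~\ref{tex} and the sharpness of Theorem~\ref{tgap}. Let $\varphi_j$ be real orthonormal eigenfunctions associated with the $\mu_j$.

\begin{proof}[Proof of Theorem~\ref{tex}]
1. Let $\Gamma_{s,t}$ be the function $\Gamma^{(1)}$ for the perturbed junction. As in (\ref{lim}), when $s\to\infty$ the function $\Gamma_{s,V_*}$ converges in $\Xi_\pm$ to the determinant for $\Op^{(1)}+V_*\one_{\{x_1>a\}}$. For this operator the second piece has discrete spectrum in $\Xi$. So the limit is meromorphic in the whole disc, and by Lemma~\ref{lglue} it is not identically zero. Hence there is $z\in\Xi_-$ with $\Gamma_{s,V_*}(z)\neq0$ for all large $s$. The function $t\mapsto\Gamma_{s,t}(z)$ is real analytic on $\mathbb{R}$, so its zeroes form a discrete set.

For the stability, we enlarge $a$ so that the added potential is supported in $|x_1|<a$. By Lemma~\ref{lsing} and (\ref{det2}), $\Gamma^{(1)}(z)$ depends continuously on this potential.

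2. Let $m$ be the number of $\mu_j<\l_0$. For $j\leqslant m$ put $k_j=\sqrt{\l-\mu_j}$ and $e_j=e^{-\iu k_jx_1}\varphi_j(x')$. Let $\cG$ be the continued resolvent of $-\Delta$. Suppose that the junction is transparent, and let $u$ be a corresponding solution at $\l\in\Xi_-$.

The function $u+\cG Vu$ solves the free equation and is outgoing at $-\infty$. Its components with $j>m$ decay at $+\infty$. So it equals $\sum_{j\leqslant m}c_je_j$, and $c\neq0$ because $\l$ is not a resonance. Near $+\infty$ the $j$th component of $\cG Vu$ is a non-zero multiple of $e^{\iu k_jx_1}\int Vue_j\,dx$. This exponential grows, so the integrals vanish. Therefore the matrix
\[
\Big(\int_\Pi e_iV(I+\cG V)^{-1}e_j\,dx\Big)_{i,j\leqslant m}
\]
is degenerate in $\Xi_-$. By continuation through the upper half-plane, it is degenerate for large negative $\l$. For such $\l$ the functions $e_j$ are real, and
\[
V(I+\cG V)^{-1}=\pm|V|^{1/2}\big(I\pm|V|^{1/2}\cG|V|^{1/2}\big)^{-1}|V|^{1/2}
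\]
with a positive middle factor. The $e_j$ are real analytic and linearly independent, so they remain independent on the set $\{V\neq0\}$. Thus the matrix is definite, a contradiction.

3. On the functions $v(x_1)\varphi_j(x')$ the operator $\Op^{(k)}$ acts as
\[
-\frac{d^2}{dx_1^2}+\mu_j+(\mu_j-\mu_1)b_k(x_1).
\]
Only the mode $j=1$ propagates at $\l_0$, and in this mode the operator is free. So the waves are never reflected, $\sS\sU_\ell$ is nilpotent, and $D_\ell\equiv1$. If all $b_k\geqslant0$, the other modes of $\Op_\ell$ have no spectrum below $\mu_2$, and the continued resolvent is holomorphic near $\l_0$. If $b_k\leqslant0$ and $b_k\neq0$, the mode $j=2$ has an attractive potential and hence an eigenvalue below $\mu_2$. This eigenvalue exceeds $\mu_1$ because $b_k>-1$, and we take it as $\l_0$.
\end{proof}

For the sharpness, let $\mu_2-\mu_1>1$, $n=2$ and
\[
\Op^{(1)}=-\Delta-\mu_1+\one_{\{x_1>0\}},\qquad\Op^{(2)}=-\Delta-\mu_1+1-\one_{\{0<x_1<1\}}.
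\]
Let $\l_0\in(0,1)$ be the lowest eigenvalue of $\Op^{(2)}$. Then $N=1$, $\sA=0$, $\mr=\sqrt{1-\l_0}$, and only the first mode matters. Put $\kappa=\sqrt{1-\l}$. For $0<x_1<L_1$ the solution decaying at $+\infty$ is
\[
\alpha(\l)e^{\kappa(x_1-L_1)}+b(\l)e^{-\kappa(x_1-L_1)}.
\]
Here $\alpha$ and $b$ are real analytic and independent of $L_1$, $\alpha(\l_0)\neq0$, and $b$ has a simple zero at $\l_0$. Matching with $e^{-\iu\sqrt\l x_1}$ at $x_1=0$ gives
\[
\frac{b(\l)}{\alpha(\l)}=\frac{\kappa+\iu\sqrt\l}{\kappa-\iu\sqrt\l}\,e^{-2\kappa L_1}.
\]
The resonance is exponentially close to $\l_0$, so $\l_1(\ell)-\l_0=(c_*+o(1))e^{-2\mr L_1}$ with $\IM c_*\neq0$. This completes the proof of Theorem~\ref{tgap}.

\end{document}
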